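# Sharp Lieb–Thirring inequalities on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Lieb–Thirring inequality on a metric graph holds with the semiclassical constant for all edge lengths. This happens exactly when $\gamma\ge 3/2$ and every finite part of the graph without Dirichlet vertices is attached to the rest by at least two edges. This answers a question of Demirel and Harrell. We also show that trees, including the star graphs with an odd number of edges left open by Demirel-Frank, have the same optimal constant as the line for every $\gamma\ge1/2$. The proofs trade the geometry of the graph for matrix structure, following Caudrelier's folding idea in the case of trees.

## 1. Introduction

### Setting

Let $G$ be a connected, locally finite metric graph with at least one edge. Loops, multiple edges and infinitely many edges are allowed. Edges have finite positive length, and a half-line is regarded as an infinite path. Some vertices, possibly none, are declared *Dirichlet*.

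Let $\mathcal D(G)$ be the space of continuous functions on $G$ that are $H^1$ on each edge, are supported on finitely many edges, and vanish at the Dirichlet vertices. For $\gamma\ge1/2$ and $0\le V\in L^{\gamma+1/2}(G)$, put
$$q_V[f]=\int_G\big(|f'|^2-V|f|^2\big),\qquad f\in\mathcal D(G).$$
This is the form of $H=-d^2/dx^2-V$ with Kirchhoff conditions at the non-Dirichlet vertices.

For a finite-dimensional subspace $S\subset\mathcal D(G)$, let $\mu_j$ be the eigenvalues of $q_V|_S$ with respect to the $L^2$ inner product. Set $R_\gamma(S,V)=\sum_j(\mu_j)_-^\gamma$. By the min–max principle,
$$\operatorname{Tr}H_-^\gamma=\sup_S R_\gamma(S,V),$$
and we take this as the definition of the left side. Let $L_\gamma(G)$ be the best constant in
$$\operatorname{Tr}H_-^\gamma\le L_\gamma(G)\int_GV^{\gamma+1/2}.$$

This constant is invariant under dilations. Any trial space on $\mathbb R$ can be dilated into a single edge, so
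$$L_\gamma(G)\ge L_\gamma(\mathbb R).\tag{1}$$

### Known results on the line

The semiclassical and one-bound-state constants are
$$L^{\rm cl}_\gamma=\frac{\Gamma(\gamma+1)}{2\sqrt\pi\,\Gamma(\gamma+3/2)},\qquad L^{(1)}_\gamma=2\Big(\frac{\gamma-1/2}{\gamma+1/2}\Big)^{\gamma-1/2}L^{\rm cl}_\gamma .$$
Lieb and Thirring [LT] showed that
$$L_\gamma(\mathbb R)\ge\max\big(L_\gamma^{\rm cl},L^{(1)}_\gamma\big),\qquad\text{with } L^{(1)}_\gamma>L^{\rm cl}_\gamma\ \text{ for }\gamma<3/2.\tag{2}$$

Let $L_\gamma^{\rm mat}$ be the best constant, over all matrix sizes, in
$$\operatorname{Tr}(-d^2/dx^2-W)_-^\gamma\le L^{\rm mat}_\gamma\int_{\mathbb R}\operatorname{tr}W^{\gamma+1/2}$$
for positive semidefinite matrix potentials $W$. It is now known that
$$L^{\rm mat}_\gamma=L_\gamma(\mathbb R)=\max\big(L_\gamma^{\rm cl},L^{(1)}_\gamma\big).\tag{3}$$
For $\gamma\ge3/2$ this is due to [LT, AL, LW], and for $\gamma=1/2$ to [HLT, HLW]. The remaining cases are in 2026 preprints: [RS] for $\gamma=1$, and [O1, O2] for $1/2<\gamma<3/2$.

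### Known results on graphs

Ekholm, Frank and Kovařík [EFK] proved Lieb–Thirring inequalities on regular trees, without sharp constants. Exner, Laptev and Usman [ELU] obtained spectral inequalities on star graphs from matrix problems on the half-line.

Demirel and Harrell [DH] called it "the essential question" whether the inequality holds on a graph with the sharp one-dimensional constant. They proved $L_\gamma(G)=L_\gamma^{\rm cl}$ for $\gamma\ge2$ on trees with Dirichlet leaves and on some special graphs, such as rectangular grids. They showed that it fails for a circle with one half-line attached. For a circle with two half-lines, their method gave only an inequality with an energy shift.

Demirel-Frank [DF] studied the star with $N$ half-lines. She proved that its constant equals $L_\gamma(\mathbb R)$ when $N$ is even. For odd $N\ge3$ she obtained this only for radial potentials, and in general the upper bound $\frac{N+1}{N}L_\gamma(\mathbb R)$.

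### New results

Let $c(G)$ be the least number of edges leaving a nonempty finite set of non-Dirichlet vertices, with $c(G)=\infty$ if there is no such set. It does not depend on the edge lengths. The condition $c(G)\ge2$ is the analogue of assumption (H) of Adami, Serra and Tilli [AST], under which rearrangement compares a *single* function on $G$ with one on the line.

**Theorem 1.** *Let $\gamma\ge1/2$. Then $L_\gamma(G)=L_\gamma^{\rm cl}$ for every choice of edge lengths if and only if $\gamma\ge3/2$ and $c(G)\ge2$. In particular, if $c(G)\ge2$, then*
$$\operatorname{Tr}H_-^{3/2}\le\frac3{16}\int_GV^2 .$$
*The supremum of $L_{3/2}(G)$ over all edge lengths is $3/16$ if $c(G)\ge2$, it is $3/8$ if $c(G)=1$, and it is infinite if $c(G)=0$.*

**Theorem 2.** *Let $T$ be a finite or infinite metric tree in which every vertex of degree one is Dirichlet. Then:*

*(a) $L_\gamma(\mathbb R)\le L_\gamma(T)\le L_\gamma^{\rm mat}$ for all $\gamma\ge1/2$;*

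*(b) $L_\gamma(T)=L_\gamma(\mathbb R)$ for all $\gamma\ge1$.*

*Hence, by (3), $L_\gamma(T)=L_\gamma(\mathbb R)=\max(L_\gamma^{\rm cl},L^{(1)}_\gamma)$ for all $\gamma\ge1/2$. This covers every star with $N\ge2$ half-lines.*

The proofs of Theorem 1 and of (a) and (b) do not use (3). The equality $L_\gamma(T)=L_\gamma(\mathbb R)$ therefore depends on a preprint, [O2], only for $1/2<\gamma<1$.

### Method

Caudrelier [C] carries a function $q(x)$ and its mirror image $q(-x)$ together as components of one matrix problem. This identifies a problem on the line with a matrix problem having a vertex condition. It also turns a nonlocal coupling into a local one. We use the first feature for trees; the second has a loose analogue in the proof of Theorem 1.

For Theorem 2(a), we carry every edge in both orientations. After doubling the function space as well, the continuity condition at a vertex of any degree at least two, odd or even, implies a matching by a constant unitary matrix. This unfolds the tree onto the line.

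For Theorem 1, we regard an arc of the graph as a nonlocal coupling between its endpoints. We fold it onto one endpoint, where it becomes a local, matrix-valued point mass. The estimate completes a square against the cumulative mass matrix $\int^xuu^*$. Read and Schulz [RS] used this matrix on the line for $\gamma=1$, extending a scalar argument of Benguria and Loss [BL].

## 2. Folding an arc to a point

Vectors are columns and $^*$ denotes the adjoint. For $w\in\mathbb C^N$ and a positive semidefinite $N\times N$ matrix $A$, define
$$\Phi(w,A)=w^*Aw+\tfrac1{12}\operatorname{tr}A^3 .$$

**Lemma 3.** *Let $u\in H^1([0,\ell];\mathbb C^N)$. Let $x_1,\dots,x_r\in[0,\ell]$, where $r\ge0$ and repetitions are allowed, and let $A_1,\dots,A_r\ge0$. Put $\Sigma=\int_0^\ell uu^*+\sum_iA_i$. Then*
$$\int_0^\ell\big(|u|^4-|u'|^2\big)+\sum_{i}\Phi(u(x_i),A_i)\le\tfrac12\Phi(u(0),\Sigma)+\tfrac12\Phi(u(\ell),\Sigma).$$

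*Proof.* Order the points so that $0=x_0\le x_1\le\dots\le x_r\le x_{r+1}=\ell$. On $[x_i,x_{i+1}]$ define
$$M_i(x)=-\tfrac12\Sigma+\int_0^xuu^*+\sum_{j\le i}A_j,\qquad F_i=u^*M_iu+\tfrac13\operatorname{tr}M_i^3 .$$
The matrix $M_i$ is Hermitian and $M_i'=uu^*$. Hence, almost everywhere,
$$F_i'=2\operatorname{Re}\big((u')^*M_iu\big)+|u|^4+|M_iu|^2=|u'+M_iu|^2+|u|^4-|u'|^2 .$$
It follows that
$$F_i(x_{i+1})-F_i(x_i)\ge\int_{x_i}^{x_{i+1}}\big(|u|^4-|u'|^2\big),\qquad 0\le i\le r.\tag{4}$$

For $1\le i\le r$, write $M_{i-1}(x_i)=Y-\frac12A_i$ and $M_i(x_i)=Y+\frac12A_i$, with $Y$ Hermitian. By cyclicity of the trace,
$$\tfrac13\operatorname{tr}\big[(Y+\tfrac12A_i)^3-(Y-\tfrac12A_i)^3\big]=\operatorname{tr}(YA_iY)+\tfrac1{12}\operatorname{tr}A_i^3 .$$
Since $YA_iY\ge0$, we get
$$F_i(x_i)-F_{i-1}(x_i)\ge\Phi(u(x_i),A_i).\tag{5}$$

Finally, $M_0(0)=-\frac12\Sigma$ and $M_r(\ell)=\frac12\Sigma$. Therefore
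$$F_r(\ell)-F_0(0)=\tfrac12u(0)^*\Sigma u(0)+\tfrac12u(\ell)^*\Sigma u(\ell)+\tfrac1{12}\operatorname{tr}\Sigma^3,$$
which is the right side of the claim. Adding all the inequalities (4) and (5) proves the lemma. ∎

The right side of Lemma 3 is at most the larger of $\Phi(u(0),\Sigma)$ and $\Phi(u(\ell),\Sigma)$. So an arc, together with the point masses on it, can be replaced by a single point mass at one endpoint. The total mass matrix is unchanged, and the step can be iterated.

**Proposition 4.** *If $c(G)\ge2$, then for every $N$ and every $u\in\mathcal D(G)^N$,*
$$\int_G|u|^4\le\int_G|u'|^2+\frac1{12}\operatorname{tr}\Big[\Big(\int_Guu^*\Big)^3\Big].\tag{6}$$

*Proof.* Assume $u\not\equiv0$.

*Step 1: reduction to a finite bridgeless graph.* Let $X$ be the set of vertices at which $u\ne0$. It is finite and contains no Dirichlet vertex. Keep only the edges on which $u\not\equiv0$. By continuity, these include all edges incident to $X$. Identify all their endpoints outside $X$ to one vertex $o$.

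This gives a finite graph $G'$ with vertex set $X\cup\{o\}$. On it $u$ is continuous, $u(o)=0$, and the integrals in (6) are unchanged. At least two edges of $G'$ leave each nonempty subset of $X$. Thus $G'$ is connected and has no bridge, so every edge lies on a cycle (a loop counts as a cycle).

*Step 2: ear decomposition* [R]. Put $G_0=\{o\}$. If $G_{k-1}\ne G'$, choose an edge outside $G_{k-1}$ with an endpoint $a_k\in G_{k-1}$. Starting from $a_k$ along this edge, follow a cycle until it first meets $G_{k-1}$ again, at a vertex $b_k$. Possibly $b_k=a_k$.

The resulting arc $P_k$ is parametrized by an interval whose interior is embedded and disjoint from $G_{k-1}$. Put $G_k=G_{k-1}\cup P_k$. After finitely many steps we reach $G'$.

*Step 3: induction.* We claim that, for every finite family of points $x_i\in G_k$ and matrices $A_i\ge0$,
$$\int_{G_k}\big(|u|^4-|u'|^2\big)+\sum_i\Phi(u(x_i),A_i)\le\frac1{12}\operatorname{tr}\Big[\Big(\int_{G_k}uu^*+\sum_iA_i\Big)^3\Big].\tag{7}$$

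For $k=0$ we have $u(x_i)=0$, so (7) says that $\sum_i\operatorname{tr}A_i^3\le\operatorname{tr}[(\sum_iA_i)^3]$. This holds because, for $A,B\ge0$,
$$\operatorname{tr}[(A+B)^3]-\operatorname{tr}A^3-\operatorname{tr}B^3=3\operatorname{tr}(ABA)+3\operatorname{tr}(BAB)\ge0 .$$

Let $k\ge1$. Let $I$ be the set of indices with $x_i\notin G_{k-1}$, and put $\Sigma=\int_{P_k}uu^*+\sum_{i\in I}A_i$. By Lemma 3 there is a point $y\in\{a_k,b_k\}$ with
$$\int_{P_k}\big(|u|^4-|u'|^2\big)+\sum_{i\in I}\Phi(u(x_i),A_i)\le\Phi(u(y),\Sigma).$$
Apply (7) on $G_{k-1}$ to the family consisting of $(y,\Sigma)$ and the pairs $(x_i,A_i)$ with $i\notin I$. Since
$$\int_{G_{k-1}}uu^*+\Sigma+\sum_{i\notin I}A_i=\int_{G_k}uu^*+\sum_iA_i,$$
this proves (7) on $G_k$.

Taking $G_k=G'$ and the empty family gives (6). ∎

## 3. Proof of Theorem 1

By (1) and (2), $L_\gamma(G)\ge L_\gamma^{\rm cl}$ for every graph, with strict inequality if $\gamma<3/2$. From now on let $\gamma\ge3/2$.

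### The case $c(G)\ge2$

First take $\gamma=3/2$. Fix $S$, and let $-\kappa_1^2,\dots,-\kappa_N^2$, with $\kappa_j>0$, be the negative eigenvalues of $q_V|_S$. Let $\psi_1,\dots,\psi_N$ be corresponding orthonormal eigenvectors, and put $u=(\sqrt{2\kappa_j}\,\psi_j)_{j=1}^N$. Then
$$\int_Guu^*=\operatorname{diag}(2\kappa_j),\qquad\int_G|u'|^2=\int_GV|u|^2-2\sum_j\kappa_j^3 .$$
Proposition 4 gives
$$\int_G|u|^4\le\int_G V|u|^2-2\sum_j\kappa_j^3+\frac23\sum_j\kappa_j^3 .$$
Therefore
$$\frac43\sum_j\kappa_j^3\le\int_G\big(V|u|^2-|u|^4\big)\le\frac14\int_GV^2 .$$
So $R_{3/2}(S,V)\le\frac3{16}\int_GV^2$, and $\frac3{16}=L^{\rm cl}_{3/2}$.

For $\gamma>3/2$ we use the Aizenman–Lieb argument [AL]. For $t>0$ we have $q_V+t\|\cdot\|^2\ge q_{(V-t)_+}$. Hence
$$\sum_j(\mu_j+t)_-^{3/2}\le\frac3{16}\int_G(V-t)_+^2 .$$
Multiply by $t^{\gamma-5/2}$ and integrate over $t>0$. With $B$ the beta function, this gives
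$$R_\gamma(S,V)\le\frac3{16}\,\frac{B(\gamma-\frac32,3)}{B(\gamma-\frac32,\frac52)}\int_GV^{\gamma+1/2}=L^{\rm cl}_\gamma\int_GV^{\gamma+1/2}.$$

### The case $c(G)=0$

By connectedness, $G$ is finite and has no Dirichlet vertex. Let $|G|$ be its total length. Taking $f=1$ and $V=\varepsilon$ gives $\varepsilon^\gamma\le L_\gamma(G)\,\varepsilon^{\gamma+1/2}|G|$ for all $\varepsilon>0$. Thus $L_\gamma(G)=\infty$.

### The case $c(G)=1$

Let $X$ be a finite set of non-Dirichlet vertices left by exactly one edge $e$. Identify $e$ with $[0,\ell]$ so that $0\in X$. Obtain $G_\delta$ by multiplying by $\delta$ the lengths of all edges with both endpoints in $X$. Write $\mathbb R_+$ for the half-line with a Neumann endpoint. We claim that
$$\liminf_{\delta\to0}L_\gamma(G_\delta)\ge L_\gamma(\mathbb R_+).\tag{8}$$

Take $S\subset\mathcal D(\mathbb R_+)$ and a potential $V$. Dilate so that the functions in $S$ are supported in $[0,\ell)$, and place them and $V|_{[0,\ell]}$ on $e$. Extend $V$ by zero. Extend each $f\in S$ by the constant $f(0)$ on the edges inside $X$, and by zero elsewhere.

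The extension lies in $\mathcal D(G_\delta)$. The form $q_V$ is unchanged, and $\|f\|^2$ increases by $O(\delta)|f(0)|^2$. So the eigenvalues on $S$ converge as $\delta\to0$, which proves (8).

Next we show that $L_\gamma(\mathbb R_+)>L_\gamma^{\rm cl}$. Let $V=(\lambda-x^2)_+$ with $\lambda>1$. Then
$$L^{\rm cl}_\gamma\int_0^\infty V^{\gamma+1/2}=\frac1{2\pi}\int_0^\infty\!\!\int_{\mathbb R}(\lambda-x^2-p^2)_+^\gamma\,dp\,dx=\frac{\lambda^{\gamma+1}}{4(\gamma+1)}.$$
The Neumann harmonic oscillator has eigenvalues $4n+1$, $n\ge0$, and $V\ge\lambda-x^2$. Apply min–max, and then the trapezoid inequality for the convex function $s\mapsto(\lambda-1-s)_+^\gamma$:
$$\operatorname{Tr}H_-^\gamma\ge\sum_{n\ge0}(\lambda-1-4n)_+^\gamma\ge\frac{(\lambda-1)^{\gamma+1}}{4(\gamma+1)}+\frac{(\lambda-1)^\gamma}2\ge\frac{\lambda^{\gamma+1}}{4(\gamma+1)}-\frac{\lambda^\gamma}4+\frac{(\lambda-1)^\gamma}2 .$$
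For large $\lambda$ the last two terms have positive sum. By (8), $L_\gamma(G_\delta)>L_\gamma^{\rm cl}$ for small $\delta$.

It remains to compute the supremum at $\gamma=3/2$. On $\mathbb R_+$, the potential $V=2\operatorname{sech}^2x$ has the eigenvalue $-1$, and $\int V^2=8/3$. By (8), the supremum is at least $3/8$.

For the upper bound, replace each edge of $G$ by two parallel copies, and copy the functions and the potential onto both. The new graph has $c=2$. Rayleigh quotients are unchanged and $\int V^2$ doubles. Hence $L_{3/2}(G)\le3/8$ for all edge lengths. ∎

## 4. Unfolding a tree onto the line

For a matrix potential $W$ on $\mathbb R$, write $q_W[F]=\int(|F'|^2-F^*WF)$.

**Lemma 5.** *Let $T$ be a tree with $m$ edges of length one and Dirichlet leaves. Let $0\le V\in L^p(T)$ with $p\ge1$, and let $k\ge1$. There are an interval $I$ of length $k+2m$, a $2m\times2m$ matrix potential $W\ge0$ supported in $I$, and a linear map*
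$$J:\mathcal D(T)\otimes\mathbb C^{2k}\to H^1_0(I;\mathbb C^{2m})$$
*such that*
$$\begin{aligned}\langle J(f\otimes\xi),J(g\otimes\eta)\rangle&=\langle f,g\rangle\,\langle\xi,\eta\rangle,\\ q_W\big(J(f\otimes\xi),J(g\otimes\eta)\big)&=q_V(f,g)\,\langle\xi,\eta\rangle,\end{aligned}\tag{9}$$
*and*
$$\int_{\mathbb R}\operatorname{tr}W^p=2(k+2m)\int_TV^p.\tag{10}$$

*Proof.* Index the coordinates of $\mathbb C^{2m}$ by the oriented edges $vw$. For a function $f$ on $T$, let $f_{vw}(s)$ be its value at distance $s\in[0,1]$ from $v$ on the edge to $w$. Thus $f_{wv}$ is the mirror image of $f_{vw}$.

*Step 1: a unitary matrix at each vertex.* Let $v$ have degree $d$. Label its neighbours $w$ bijectively by the $d$-th roots of unity $\zeta_{vw}$. For $z\in\mathbb C^2$ put
$$a_{vw}(z)=\frac{z_1+\zeta_{vw}z_2}{\sqrt2},\qquad b_{vw}(z)=\frac{z_1-\zeta_{vw}z_2}{\sqrt2}.$$
The map $z\mapsto(a_{vw}(z),b_{vw}(z))$ is unitary on $\mathbb C^2$.

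If $d\ge2$, then $\sum_w\zeta_{vw}=0$, and so
$$\sum_w|a_{vw}(z)|^2=\frac d2|z|^2=\sum_w|b_{vw}(z)|^2 .$$
Hence there is a unitary $d\times d$ matrix $U_v$ with
$$U_v\big(b_{vw}(z)\big)_w=\big(a_{vw}(z)\big)_w\quad\text{for all }z\in\mathbb C^2.\tag{11}$$
At a leaf put $U_v=1$. Let $U$ be the unitary on $\mathbb C^{2m}$ which, for each $v$, maps the coordinates $(wv)_w$ to the coordinates $(vw)_w$ by $U_v$.

*Step 2: matching along the edges.* Regard $\xi\in\mathbb C^{2k}$ as an element of $\ell^2(\mathbb Z;\mathbb C^2)$ supported in $\{1,\dots,k\}$. Fix a root $o$ and put $\xi_o=\xi$. We define $\xi_v\in\ell^2(\mathbb Z;\mathbb C^2)$ for all other vertices by requiring
$$a_{vw}(\xi_v(n))=b_{wv}(\xi_w(n+1))=:t_{vw}(n)\tag{12}$$
for every oriented edge $vw$ and every $n\in\mathbb Z$.

For the two orientations of one edge, these conditions read
$$b_{wv}(\xi_w(n))=a_{vw}(\xi_v(n-1)),\qquad a_{wv}(\xi_w(n))=b_{vw}(\xi_v(n+1)).$$
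They determine $\xi_w$ from $\xi_v$ by a unitary map, which enlarges the support by at most one in each direction. Since $T$ has no cycles, (12) has a unique solution, and it is linear in $\xi$.

All the $\xi_v$ and $t_{vw}$ are supported in $\{1-m,\dots,k+m\}$. For each edge,
$$\sum_n\big(|t_{vw}(n)|^2+|t_{wv}(n)|^2\big)=\sum_n\big(|a_{vw}(\xi_v(n))|^2+|b_{vw}(\xi_v(n+1))|^2\big)=\|\xi\|^2.\tag{13}$$

*Step 3: the map $J$.* For $f\in\mathcal D(T)$, define $F:\mathbb R\to\mathbb C^{2m}$ by
$$F_{vw}(n+s)=t_{vw}(n)f_{vw}(s),\qquad n\in\mathbb Z,\ 0<s<1 .$$
By (12), the one-sided limits at an integer $n$ are
$$F_{wv}(n-)=b_{vw}(\xi_v(n))f(v),\qquad F_{vw}(n+)=a_{vw}(\xi_v(n))f(v).$$
By (11), and because $f$ vanishes at the leaves, $F(n+)=UF(n-)$. Therefore
$$J(f\otimes\xi)(x):=U^{-\lfloor x\rfloor}F(x)$$
is continuous across every integer. It lies in $H^1_0(I;\mathbb C^{2m})$, where $I=[1-m,\,k+m+1]$. It is bilinear in $(f,\xi)$, so it defines a linear map $J$.

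On $I$ put
$$W(n+s)=U^{-n}\operatorname{diag}\big(V_{vw}(s)\big)U^n,$$
and put $W=0$ elsewhere. Each unit interval of $I$ contains each edge twice, which gives (10).

The integrals over $[0,1]$ of $\overline{f_{vw}}\,g_{vw}$, of $\overline{f'_{vw}}\,g'_{vw}$ and of $V_{vw}\overline{f_{vw}}\,g_{vw}$ do not change when $vw$ is replaced by $wv$. Summing over $n$ and over oriented edges, and using the polarized form of (13), gives (9). ∎

### Proof of Theorem 2

The lower bounds follow from (1). For the upper bounds, fix $S\subset\mathcal D(T)$ and $V$.

Choose a finite subtree containing the supports of the functions in $S$. These functions vanish at each of its leaves: such a leaf is either a Dirichlet vertex of $T$ or an endpoint of an edge on which they vanish identically. So we may assume that $T$ is finite, with Dirichlet leaves.

**(a)** If we vary the edge lengths and transport $S$ and $V$ by affine maps of the edges, then $R_\gamma(S,V)$ and $\int V^{\gamma+1/2}$ vary continuously. We may therefore assume that the lengths are rational. After a dilation and a subdivision, they all equal one.

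Apply Lemma 5 with $p=\gamma+1/2$. By (9), the eigenvalues of $q_W$ on $J(S\otimes\mathbb C^{2k})$ are those of $q_V$ on $S$, each repeated $2k$ times. By min–max and (10),
$$2k\,R_\gamma(S,V)\le\operatorname{Tr}\Big(-\frac{d^2}{dx^2}-W\Big)_-^\gamma\le2(k+2m)\,L_\gamma^{\rm mat}\int_TV^{\gamma+1/2}.$$
Divide by $2k$ and let $k\to\infty$.

**(b)** We average over paths, in the spirit of the averaging over subgraphs in [DH]. To each path $P$ joining two distinct leaves, assign the weight
$$\omega_P=\prod_{v\text{ an interior vertex of }P}(\deg v-1)^{-1}.$$
Fix an edge $e$ and prolong it in both directions by uniformly random non-backtracking steps, until leaves are reached. The result is a given path $P\ni e$ with probability $\omega_P$. Hence
$$\sum_{P\ni e}\omega_P=1\quad\text{for every edge }e.\tag{14}$$

Let $\psi_j\in S$ be orthonormal eigenvectors for the negative eigenvalues $-E_j$ of $q_V|_S$. Identify each $P$ with an interval of $\mathbb R$, and extend $V|_P$ and $\psi_j|_P$ by zero. Let $-E_{P,i}$ be the negative eigenvalues of $-d^2/dx^2-V|_P$ on $\mathbb R$, with orthonormal eigenfunctions $\phi_{P,i}$. Put $\theta_{jPi}=|\langle\phi_{P,i},\psi_j|_P\rangle|^2$.

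By (14) and the spectral theorem,
$$E_j=-\sum_P\omega_P\,q_{V|_P}\big[\psi_j|_P\big]\le\sum_{P,i}\omega_P\,\theta_{jPi}E_{P,i}.$$
By (14) and Bessel's inequality,
$$\sum_{P,i}\omega_P\theta_{jPi}\le1,\qquad \sum_j\theta_{jPi}\le1 .$$
For $\gamma\ge1$, Jensen's inequality therefore gives $E_j^\gamma\le\sum_{P,i}\omega_P\theta_{jPi}E_{P,i}^\gamma$. Summing over $j$,
$$R_\gamma(S,V)\le\sum_P\omega_P\sum_iE_{P,i}^\gamma\le L_\gamma(\mathbb R)\sum_P\omega_P\int_PV^{\gamma+1/2}=L_\gamma(\mathbb R)\int_TV^{\gamma+1/2}.\qquad\blacksquare$$

## 5. Remarks

**Graphs with cycles cannot always be unfolded.** With $V=0$ and $k\to\infty$, Lemma 5 recovers the Pólya-type bound $\lambda_j\ge(\pi j/|T|)^2$ for the Laplacian on finite trees with Dirichlet leaves [BKKM, Theorem 4.7]. This bound can fail when $c(G)\ge2$.

Let $a=\arctan\sqrt2<\pi/3$. Join two vertices $v,w$ by edges of lengths $2a$ and $2a+\pi$. Attach to each vertex an edge of length $a$ with a Dirichlet end. Then $c(G)=2$ and $|G|=6a+\pi<3\pi$.

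For any values $f(v),f(w)$, solve $-f''=f$ on each edge. The outgoing derivatives at $v$ sum to
$$-f(v)\big(\cot a+2\cot2a\big)+f(w)\Big(\frac1{\sin2a}+\frac1{\sin(2a+\pi)}\Big)=0,$$
and likewise at $w$. So $1$ is a double eigenvalue. The edge longer than $\pi$ gives $\lambda_1<1$. Hence $\lambda_3\le1<(3\pi/|G|)^2$, and Lemma 5 has no analogue for all graphs with $c(G)\ge2$.

**What remains open.** For $1/2\le\gamma<3/2$, we do not know whether $L_\gamma(G)=L_\gamma(\mathbb R)$ for every graph with $c(G)\ge2$.
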